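\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}

\begin{document}
\title[Uniform set partitions and Howe's conjecture]{Uniform set partitions and infinitely many counterexamples to Howe's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}[c]{340pt}
\small
{\sc Abstract.}
Howe's conjecture, which goes back to Hadamard, predicts that the canonical endomorphism of the plethysm $S^a(S^aV)$ is invertible. Computers have refuted it for $a=5$ and $a=6$. We prove that it fails for every $a\geq5$ with $a\equiv1\pmod 4$ or $a\equiv2\pmod 6$, and for every odd $a\geq7$ of the form $\binom{m+1}{2}+1$. No machine computation is used. For these $a$ we obtain explicit equations of degree $a$ for the Chow variety of products of $a$ linear forms. The two congruence classes come from zeros of Chebyshev polynomials.
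\end{minipage}\vspace{20pt}\\
\begin{minipage}[c]{340pt}
\small
{\sc R\'esum\'e.}
La conjecture de Howe, qui remonte \`a Hadamard, pr\'edit que l'endomorphisme canonique de $S^a(S^aV)$ est inversible. Elle a \'et\'e r\'efut\'ee par ordinateur pour $a=5$ et $a=6$. Nous montrons, sans ordinateur, qu'elle est fausse pour tout $a\geq5$ tel que $a\equiv1\pmod4$ ou $a\equiv2\pmod6$, et pour tout $a\geq7$ impair de la forme $\binom{m+1}{2}+1$. On en d\'eduit des \'equations explicites de degr\'e $a$ pour la vari\'et\'e de Chow.
\end{minipage}
\end{center}

\section{Uniform set partitions}

\subsection{Orthogonal set partitions}\label{S:orth}

Aguiar and Orellana~\cite{ao} attach to each set partition $\calA$ an element $Z_\calA$ of the algebra of uniform block permutations. Right multiplication by the symmetric group permutes these elements. Let $H(a,b)$ be the span of those $Z_\calA$ for which $\calA$ has $a$ blocks of size $b$. Schur--Weyl duality turns this $S_{ab}$-module into the plethysm $S^a(S^bV)$. More generally, restricting representations from uniform block permutations to permutations is a problem about plethysm~\cite{ossz}.

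Foulkes conjectured that $H(a,b)$ embeds in $H(b,a)$ when $a\leq b$~\cite{f}. There is a natural candidate for the embedding. Call two set partitions \emph{orthogonal}, and write $\calA\perp\calB$, if each block of one meets each block of the other in exactly one element. For instance, the rows and the columns of a rectangular array are orthogonal. Define
\[
\Psi_{a,b}:H(a,b)\to H(b,a),\qquad Z_\calA\mapsto\sum_{\calB\perp\calA}Z_\calB\,.
\]
The matrix of $\Psi_{a,b}$ was studied by Black and List~\cite{bl}. The corresponding map $S^a(S^bV)\to S^b(S^aV)$ is the \emph{Foulkes--Howe map}. \emph{Howe's conjecture}~\cite{h}, which appears already in work of Hadamard, asserts that $\Psi_{a,b}$ is injective for $a\leq b$. See~\cite[Section 7]{l} for its history.

\subsection{The diagonal case}

McKay proved that if $\Psi_{a,a}$ is injective, then so is $\Psi_{a,b}$ for all $b\geq a$~\cite{mk}. Howe's conjecture for a given $a$ is therefore a statement about the single operator $\Psi_{a,a}$. It holds for $a\leq4$. M\"uller and Neunh\"offer found by computer that it fails for $a=5$~\cite{mn}. Cheung, Ikenmeyer, and Mkrtchyan computed the kernel for $a=5$ and part of the kernel for $a=6$~\cite[Theorem 5]{cim}. To our knowledge no case $a\geq7$ had been decided, and no failure had been proved without a computer.

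Far from the diagonal the situation is different. Brion showed that $\Psi_{a,b}$ is injective for large $b$~\cite{b}, and a recent preprint shows that $b\geq a(a-1)$ suffices~\cite{oai}.

Our main result is that the failures on the diagonal are not sporadic.

\begin{theorem}\label{T:main}
The operator $\Psi_{a,a}$ is singular in each of the following cases, and its kernel contains the irreducible module indexed by the given partition $\lambda$ of $a^2$.
\begin{enumerate}
\item[(i)] $a\equiv1\pmod4$, $a\geq5$, and $\lambda=\big(\lambda_1,\binom{a-1}{2}+1,2^2,1^{a-4}\big)$.
\item[(ii)] $a\equiv2\pmod6$, $a\geq8$, and $\lambda=\big(\lambda_1,\binom{a-3}{2}+1,2^4,1^{a-6}\big)$.
\item[(iii)] $a=\binom{m+1}{2}+1$ is odd, $m\geq3$, and
\[\lambda=\big(a+m,(a+m-1)^{m-1},a-1,(a-2)^{a-m-1}\big)\,.\]
\end{enumerate}
In particular, the set of $a$ for which Howe's conjecture fails has lower density at least $5/12$.
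\end{theorem}

Here exponents denote repeated parts, and $\lambda_1$ is determined by $|\lambda|=a^2$. The values of $a$ covered by the theorem begin
\[5,7,8,9,11,13,14,17,20,21,25,26,29,\ldots\]
Parts (i) and (ii) are proved in Section~\ref{S:first}, and part (iii) in Section~\ref{S:second}.

\subsection{The Chow variety}\label{S:chow}

We work with Hadamard's description of the Foulkes--Howe map; see~\cite{cim} or~\cite[Section 7]{l}. Constituents of $H(a,a)$ have at most $a$ rows, so nothing is lost by taking $V$ to be the space of complex linear forms in $z_1,\ldots,z_a$. Let $X=(x_{ij})$ be an $a\times a$ matrix of variables, and identify its $i$-th row with $x_i=\sum_jx_{ij}z_j$. The group $GL_a$ acts on $\C[X]$ by right translation. We write $S_\lambda$ for its irreducible module of highest weight $\lambda$.

Let $R\cong S^a(S^a\C^a)$ consist of the polynomials in $X$ that are homogeneous of degree $a$ in each row and symmetric in the rows. Let $E$ be a homogeneous polynomial function of degree $a$ on $S^aV$, with polarization $\widetilde E$. Put
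\[f_E(X):=\widetilde E(x_1^a,\ldots,x_a^a)\,.\]
The map $E\mapsto f_E$ is an isomorphism onto $R$. Up to a nonzero scalar, the Foulkes--Howe map is the equivariant operator
\begin{equation}\label{E:psi}
\psi:R\to R,\qquad \psi(f_E)(X)=E(x_1x_2\cdots x_a)\,.
\end{equation}
By Schur--Weyl duality, each $\lambda$ has the same multiplicity in $\ker\psi$ as in $\ker\Psi_{a,a}$.

The products $x_1\cdots x_a$ form the \emph{Chow variety} in $S^aV$. By~\eqref{E:psi}, $\ker\psi$ is the degree $a$ part of its ideal. Brill's classical equations for this variety have degree $a+1$, and Theorem~\ref{T:main} shows that this need not be the lowest degree.

\begin{cor}
For every $a$ in Theorem~\ref{T:main}, the Chow variety in $S^aV$ has a nonzero equation of degree $a$.
\end{cor}

\subsection{Removing full columns}

Let $L_c\cong\Lambda^a(S^c\C^a)$ consist of the polynomials in $X$ that are homogeneous of degree $c$ in each row and alternating in the rows. The next fact is standard.

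\begin{lemma}\label{L:det}
Suppose $e=a-c$ is positive and odd. Multiplication by $\det(X)^e$ is a bijection from the $\kappa$-isotypic part of $L_c$ to the $(\kappa+(e^a))$-isotypic part of $R$.
\end{lemma}

\begin{proof}
By the Cauchy formula, the $\kappa$-isotypic part of $\C[X]$ has dimension $(\dim S_\kappa)^2$. Since $\dim S_\kappa=\dim S_{\kappa+(e^a)}$, multiplication by $\det(X)^e$ maps it onto the $(\kappa+(e^a))$-isotypic part. Now compare row degrees and the effect of permuting rows.
\end{proof}

\section{Minors of first derivatives}\label{S:first}

Write $a=n+k$ with $n,k\geq2$, and consider the partition
\[\lambda(n,k):=\Big(\lambda_1,\binom{n+1}{2}+1,2^k,1^{n-2}\Big)\]
of $a^2$. In this section we decide exactly when it occurs in the kernel.

\begin{theorem}\label{T:cheb}
Define $\varphi\in(0,\pi/2)$ by $\sin^2\varphi=1/k$. The multiplicity of $S_{\lambda(n,k)}$ in $\ker\psi$ is $1$ if $\cos((n-1)\varphi)=0$, and $0$ otherwise.
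\end{theorem}

\subsection{Linear relations among minors}\label{S:minors}

We identify $g\in L_{a-1}$ with the linear functional $\gamma$ on $\Lambda^a(S^{a-1}V)$ for which $g(X)=\gamma(x_1^{a-1}\wedge\cdots\wedge x_a^{a-1})$. Define
\begin{equation}\label{E:equation}
E(F):=\gamma\Big(\frac{\partial F}{\partial z_1}\wedge\cdots\wedge\frac{\partial F}{\partial z_a}\Big)\,.
\end{equation}
Polarizing gives $f_E=(a^a/a!)\det(X)\,g$. If $F=\ell_1\cdots\ell_a$ is a product of linear forms, the product rule gives
\[
E(F)=\det(\ell_1,\ldots,\ell_a)\,\gamma(\Omega),\qquad
\Omega:=\frac F{\ell_1}\wedge\cdots\wedge\frac F{\ell_a}\,.
\]
Let $N\subseteq L_{a-1}$ be the submodule of functionals that vanish on every such $\Omega$. By Lemma~\ref{L:det}, the multiplicity in Theorem~\ref{T:cheb} is that of
\[\kappa:=\Big(\lambda_1-1,\binom{n+1}{2},1^k\Big)\]
in $N$.

Until the end of Section~\ref{S:eval} we also allow $k=1$, still with $n=a-k\geq 2$. Rename the first $k+2$ variables $t,s,y_1,\ldots,y_k$. Let $M(k,j)$ be the space of functionals of weight
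\[\Big(*,\binom n2+j,1^k,0,\ldots,0\Big)\]
that are alternating under permutations of $y_1,\ldots,y_k$. The first entry is fixed by the total degree.

We describe a basis of $M(k,j)$. Consider a wedge of $a$ monomials of the above weight. If one monomial is divisible by $y_py_q$, then the wedge is fixed by the transposition of $y_p$ and $y_q$, so $M(k,j)$ vanishes on it. The remaining wedges are, up to sign,
\begin{equation}\label{E:wedge}
\bigwedge_{\substack{0\leq r\leq a-1\\ r\neq r_1,\ldots,r_k}}t^rs^{a-1-r}\ \wedge\ \bigwedge_{p=1}^k y_p\,s^{e_p}t^{a-2-e_p}\,,
\end{equation}
where $a-1\geq r_1>\cdots>r_k\geq0$. Write $r_q=\mu_q+k-q$, so that $\mu$ is a partition. The degree of~\eqref{E:wedge} in $s$ is $\binom n2+|\mu|+\sum_p e_p$. A functional supported on these wedges is alternating exactly when its values are symmetric in $e=(e_1,\ldots,e_k)$.

Thus $M(k,j)$ has a basis $\gamma_{\mu,\nu}$ indexed by pairs of partitions with at most $k$ parts such that
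\[|\mu|+|\nu|=j,\qquad \mu_1\leq n,\qquad \nu_1\leq a-2\,.\]
The functional $\gamma_{\mu,\nu}$ adds up the coefficients of the wedges~\eqref{E:wedge} over all distinct rearrangements $e$ of $(\nu_1,\ldots,\nu_k)$. To fix signs, we order the factors of~\eqref{E:wedge} by increasing $r$, with the factor containing $y_p$ in the vacant position $r_p$.

\subsection{Evaluation on a product of linear forms}\label{S:eval}

To test whether an element of $M(k,j)$ lies in $N$, we may set $s=1$ and set the unused variables to $0$. By scaling and density, we may also assume
\[\ell_i=t-\alpha_i+\sum_{p=1}^k\eta_{ip}y_p\qquad(1\leq i\leq a)\]
with the $\alpha_i$ distinct. Put
\[
Q(t):=\prod_{i=1}^a(t-\alpha_i),\qquad
P(t):=\prod_{i=k+1}^a(t-\alpha_i)=\sum_{d=0}^np_d\,t^{n-d}\,.
\]
Define polynomials $A_{i,d}$ in the $\alpha$'s by
\begin{equation}\label{E:A}
\sum_{d\geq0}A_{i,d}\,w^d=\frac{\prod_{l=1}^a(1-\alpha_lw)}{(1-\alpha_iw)^2}\,,
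\end{equation}
and let
\[
B_\nu:=\sum_e\prod_{i=1}^kA_{i,e_i},\qquad v:=\sum_{i=1}^kP(\alpha_i)\,.
\]
The first sum is over the distinct rearrangements $e$ of $(\nu_1,\ldots,\nu_k)$. Finally, $s_\mu$ denotes the Schur polynomial in $\alpha_1,\ldots,\alpha_k$.

\begin{lemma}\label{L:eval}
Let $j\leq n$. Put $\epsilon_{\mu,\nu}=1$ if $j=n$ and each of $\mu,\nu$ has at most one nonzero part, and put $\epsilon_{\mu,\nu}=0$ otherwise. Then $\sum c_{\mu,\nu}\gamma_{\mu,\nu}\in M(k,j)$ lies in $N$ if and only if
\begin{equation}\label{E:criterion}
\sum c_{\mu,\nu}\,s_\mu B_\nu=\Big(\sum c_{\mu,\nu}\,\epsilon_{\mu,\nu}\Big)\,v
\end{equation}
as polynomials in $\alpha_1,\ldots,\alpha_a$.
\end{lemma}

\begin{proof}
The polynomials $Q_i:=Q/(t-\alpha_i)$ form a basis of the polynomials in $t$ of degree less than $a$. On this space define
\[K_i(h):=\frac{h(t)-h(\alpha_i)\,Q_i(t)/Q'(\alpha_i)}{t-\alpha_i}\,.\]
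Then $K_i(Q_i)=0$, and $K_i(Q_l)=Q_l/(t-\alpha_i)$ for $l\neq i$. Hence, modulo terms of degree at least $2$ in the $y$'s,
\[\frac F{\ell_l}=Q_l+\sum_{p,i}y_p\,\eta_{ip}\,K_i(Q_l)\,.\]
The discarded terms are not seen by $M(k,j)$. Changing basis from the $Q_l$ to the powers of $t$, we may replace $\Omega$ by a nonzero multiple of
\[\bigwedge_{r=0}^{a-1}\Big(t^r+\sum_{p,i}y_p\,\eta_{ip}\,K_i(t^r)\Big)\,.\]

Regard each $K_i(t^r)$ as a linear form in commuting variables $b_0,\ldots,b_{a-2}$, by substituting $b_d$ for $t^{a-2-d}$. The value of $\gamma_{\mu,\nu}$ on the last wedge is the coefficient of $b_{\nu_1}\cdots b_{\nu_k}$ in
\[
\det\Big[\sum_i\eta_{ip}K_i(t^{r_q})\Big]_{p,q}
=\sum_{|J|=k}\det[\eta_{ip}]_{i\in J,\,p}\,\det\big[K_i(t^{r_q})\big]_{i\in J,\,q}\,.
\]
The maximal minors of $\eta$ are linearly independent, and the terms for different subsets $J$ differ by a relabeling of the $\alpha$'s. Let $D_{\mu,\nu}$ be the coefficient of $b_{\nu_1}\cdots b_{\nu_k}$ in $\det[K_i(t^{r_q})]_{1\leq i,q\leq k}$. We conclude that membership in $N$ is equivalent to $\sum c_{\mu,\nu}D_{\mu,\nu}=0$.

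It remains to compute $D_{\mu,\nu}$. Since $Q_i(\alpha_i)=Q'(\alpha_i)$,
\[
K_i(t^r)=-\frac{\alpha_i^r}{Q'(\alpha_i)}\cdot\frac{Q_i(t)-Q_i(\alpha_i)}{t-\alpha_i}+\frac{t^r-\alpha_i^r}{t-\alpha_i}\,.
\]
The coefficient of $b_d$ in $K_i(t^r)$ is therefore
\begin{equation}\label{E:entry}
-\frac{\alpha_i^rA_{i,d}}{Q'(\alpha_i)}+
\begin{cases}\alpha_i^{\,r+d-a+1}&\text{if $r+d\geq a-1$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Now $D_{\mu,\nu}$ is the sum, over the rearrangements $e$ of $\nu$, of the determinants whose $(i,q)$ entry is~\eqref{E:entry} with $r=r_q$ and $d=e_i$. Put
\[C:=(-1)^k\,\frac{\prod_{i<l\leq k}(\alpha_i-\alpha_l)}{\prod_{i\leq k}Q'(\alpha_i)}\neq0\,.\]
If we keep only the first term of~\eqref{E:entry}, the bialternant formula gives $C\,s_\mu B_\nu$.

We have $r_q+e_i\leq j+k-q\leq a-q$. So the second term of~\eqref{E:entry} is present only if $q=1$, $j=n$, and $\mu_1+e_i=n$. This forces $\epsilon_{\mu,\nu}=1$, and the term then equals $1$.

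Suppose that $\epsilon_{\mu,\nu}=1$. If $\nu\neq\emptyset$, there are $k$ rearrangements, and the $i$-th has the extra term in position $(i,1)$ only. If $\nu=\emptyset$, there is one rearrangement, with the extra term throughout the first column. In both cases the additional contribution is the sum, over $i\leq k$, of the cofactors
\[
(-1)^{i+1}\det\Big[-\frac{\alpha_l^{k-q}}{Q'(\alpha_l)}\Big]_{l\neq i,\ q\neq1}
=-C\,\frac{Q'(\alpha_i)}{\prod_{l\leq k,\,l\neq i}(\alpha_i-\alpha_l)}=-C\,P(\alpha_i)\,.
\]
Thus $D_{\mu,\nu}=C\,(s_\mu B_\nu-\epsilon_{\mu,\nu}v)$ in all cases.
\end{proof}

\begin{lemma}\label{L:indep}
For $j\leq n$, the polynomials $s_\mu B_\nu$ in~\eqref{E:criterion} are linearly independent. In particular, $N\cap M(k,j)=0$ for $j<n$.
\end{lemma}

\begin{proof}
The coefficients $p_1,\ldots,p_n$ are algebraically independent over the ring $\C[\alpha_1,\ldots,\alpha_k]$. Give this ring degree $0$, and give $p_d$ degree $d$. By~\eqref{E:A}, the top-degree part of $A_{i,d}$ is $p_d$ when $i\leq k$ and $d\leq n$. The top-degree part of $B_\nu$ is then a positive multiple of $p_{\nu_1}\cdots p_{\nu_k}$. So the $B_\nu$ are linearly independent over $\C[\alpha_1,\ldots,\alpha_k]$, in which the $s_\mu$ are linearly independent. For $j<n$, the right side of~\eqref{E:criterion} is $0$.
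\end{proof}

\subsection{Chebyshev polynomials}

We return to $k\geq2$ and take $j=n$. Define numbers $g_\mu$, for $\mu$ with at most $k$ parts, by
\begin{equation}\label{E:G}
\sum_\mu g_\mu\,s_\mu\,w^{|\mu|}
=\frac{\sum_{i\leq k}(1-\alpha_iw)^{-1}}{\prod_{i\leq k}(1-\alpha_iw)\,\sum_{i\leq k}(1-\alpha_iw)^{-2}}\,,
\end{equation}
and set
\begin{equation}\label{E:gamma}
\gamma:=\sum_{|\mu|<n}g_\mu\,\gamma_{\mu,(n-|\mu|)}+k\sum_{|\mu|=n}g_\mu\,\gamma_{\mu,\emptyset}\,.
\end{equation}
This element of $M(k,n)$ is nonzero because $g_\emptyset=1$.

\begin{prop}\label{P:cheb}
If $\cos((n-1)\varphi)=0$, then $N\cap M(k,n)=\C\gamma$. Otherwise $N\cap M(k,n)=0$.
\end{prop}

\begin{proof}
The polynomial $v$ is the coefficient of $w^n$ in
\[\prod_{l>k}(1-\alpha_lw)\,\sum_{i\leq k}(1-\alpha_iw)^{-1}\,.\]
By~\eqref{E:A}, this series is the product of~\eqref{E:G} with $k+\sum_{d\geq1}B_{(d)}w^d$. Hence
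\[v=\sum_{|\mu|<n}g_\mu\,s_\mu B_{(n-|\mu|)}+k\sum_{|\mu|=n}g_\mu\,s_\mu B_\emptyset\,.\]
By Lemmas~\ref{L:eval} and~\ref{L:indep}, every element of $N\cap M(k,n)$ is a multiple of $\gamma$. Moreover, $\gamma\in N$ if and only if the number
\[\delta_n:=1-\sum_{m<n}g_{(m)}-k\,g_{(n)}\]
is zero.

We compute $\delta_n$ for all $n\geq0$ at once. Set $\alpha_1=1$ and $\alpha_2=\cdots=\alpha_k=0$ in~\eqref{E:G}. With $u=1-w$ this gives
\[G:=\sum_{m\geq0}g_{(m)}w^m=\frac{1+(k-1)u}{1+(k-1)u^2}\,,\]
and so
\[
\sum_{n\geq0}\delta_nw^n=\frac{1-wG}{u}-kG=-(k-1)\,\frac{2+(k-2)u}{1+(k-1)u^2}\,.
\]
The numerator has degree at most $1$ in $w$. Since $\cos^2\varphi=(k-1)/k$, the denominator factors as
\[k\,(1-we^{\sqrt{-1}\,\varphi}\cos\varphi)(1-we^{-\sqrt{-1}\,\varphi}\cos\varphi)\,.\]
Also $\delta_0=\delta_1=1-k$. Solving the resulting two-term recurrence yields
\[\delta_n=-k\,\cos^{n+1}\!\varphi\,\cos((n-1)\varphi)\,.\qedhere\]
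\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cheb}]
Let $GL_k$ act on the variables $y_1,\ldots,y_k$. In a polynomial $GL_k$-module, a vector of weight $(1^k)$ is alternating if and only if it transforms by the determinant. Hence each highest weight vector of weight $\kappa$ in $N$ belongs to $M(k,n)$.

Conversely, let $\beta\in N\cap M(k,n)$. We check that the simple raising operators kill $\beta$. Those that involve neither $t$ nor $s$ do so by the preceding paragraph and by the weight of $\beta$. The operator that moves a unit of weight from $s$ to $t$ sends $\beta$ into $N\cap M(k,n-1)$, which is $0$ by Lemma~\ref{L:indep}.

The operator that moves a unit of weight from $y_1$ to $s$ produces an element of $N$ with weight $\binom{n+1}2+1$ in $s$ and weight $0$ in $y_1$. This element is alternating in $y_2,\ldots,y_k$. After renaming variables it lies in $N\cap M(k-1,1)$. That space is $0$ by Lemma~\ref{L:indep}, applied with $(n+1,k-1)$ in place of $(n,k)$.

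Thus $N\cap M(k,n)$ is the space of highest weight vectors of weight $\kappa$ in $N$, and Proposition~\ref{P:cheb} gives its dimension.
\end{proof}

\begin{cor}\label{C:classes}
$S_{\lambda(n,k)}$ occurs in $\ker\psi$ if and only if
\[k=2\text{ and }n\equiv3\pmod4,\qquad\text{or}\qquad k=4\text{ and }n\equiv4\pmod6\,.\]
\end{cor}

\begin{proof}
If $\cos((n-1)\varphi)=0$, then $\varphi$ is a rational multiple of $\pi$. So $2\cos2\varphi=2-4/k$ is an algebraic integer, and $k$ is $2$ or $4$. The corresponding angles are $\varphi=\pi/4$ and $\varphi=\pi/6$, for which the cosine vanishes exactly under the stated congruences.
\end{proof}

Since $a=n+k$, this proves parts (i) and (ii) of Theorem~\ref{T:main}. The equation of the Chow variety is given explicitly by~\eqref{E:equation} and~\eqref{E:gamma}.

\begin{rem}
The smallest case is $k=2$, $n=3$, where
\[
\gamma=\gamma_{\emptyset,(3)}+\tfrac12\gamma_{(1),(2)}+\gamma_{(1,1),(1)}+2\gamma_{(2,1),\emptyset}-\tfrac12\gamma_{(3),\emptyset}\,.
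\]
The singularity of $\Psi_{5,5}$ comes down to the equality $1+\frac12-\frac12=1$. The partition is $\lambda(3,2)=(13,7,2,2,1)$. It is one of the eight constituents of $\ker\Psi_{5,5}$ found in~\cite{cim}, and it was this entry of their list that suggested the family $\lambda(n,k)$.
\end{rem}

\section{Minors of second derivatives}\label{S:second}

The third family has a different source, namely the sparseness of the exterior powers of $S^2$.

\subsection{A rectangle with a unique extension}

We use Littlewood's decomposition~\cite[Chapter I, Section 8, Example 6]{m}. The module $\Lambda^d(S^2\C^a)$ is multiplicity free. Its constituents are the partitions of $2d$ with at most $a$ rows whose Frobenius coordinates have the form
\[(\tau_1,\ldots,\tau_r\mid\tau_1-1,\ldots,\tau_r-1)\,.\]
In particular, in each nonempty constituent the length of the first row exceeds the number of rows by exactly $1$.

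Let $a=\binom{m+1}2+1$ be odd, with $m\geq3$. Realize $\Lambda^{a-1}(S^2\C^a)$ as the space of polynomials in an $(a-1)\times a$ matrix that are quadratic in each row and alternating in the rows. Taking $\tau=(m,\ldots,2,1)$, we see that it has an irreducible submodule $U_0$ of rectangular shape $((m+1)^m)$.

\begin{lemma}\label{L:unique}
The image of the wedge product $U_0\otimes S^2\C^a\to L_2$ is contained in the irreducible submodule $U\subseteq L_2$ of shape $(m+2,(m+1)^{m-1},1)$.
\end{lemma}

\begin{proof}
By Pieri's rule, the tensor product has the three constituents
\[(m+3,(m+1)^{m-1}),\qquad(m+2,(m+1)^{m-1},1),\qquad((m+1)^m,2)\,.\]
Their first rows exceed their numbers of rows by $3$, $1$, and $0$. Only the middle one occurs in $L_2$, with $\tau=(m+1,m-1,\ldots,1)$.
\end{proof}

\subsection{The vanishing eigenvalue}

\begin{proof}[Proof of Theorem~\ref{T:main}(iii)]
By Lemma~\ref{L:det}, the irreducible module $\det(X)^{a-2}U$ is the entire $\lambda$-isotypic part of $R$. So $\psi$ acts on it by a scalar $\theta$.

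Let $I$ be the identity matrix, and let $X^{(i)}$ denote $X$ with its $i$-th row deleted. The $GL_a$-orbit of $I^{(a)}$ is dense among $(a-1)\times a$ matrices, so there is $g_0\in U_0$ with $g_0(I^{(a)})\neq0$. By Lemma~\ref{L:unique}, the polynomial
\[f(X):=\det(X)^{a-2}\sum_{i=1}^a(-1)^{a-i}\,x_{ia}^2\,g_0(X^{(i)})\]
belongs to $\det(X)^{a-2}U$. We have $f(I)=g_0(I^{(a)})\neq0$.

Write $f=f_E$. The coefficient of $x_{i1}\cdots x_{ia}$ in $x_i^a$ is $a!\,z_1\cdots z_a$. Hence the coefficient of $\prod_{i,j}x_{ij}$ in $f$ is
\[(a!)^aE(z_1\cdots z_a)=(a!)^a\,\psi(f)(I)=(a!)^a\,\theta f(I)\,.\]
But every monomial of $f$ is divisible by some $x_{ia}^2$, so this coefficient is $0$. Therefore $\theta=0$.
\end{proof}

For example, $(10,9,9,6,5,5,5)$ occurs exactly once in $H(7,7)$, and it is killed by $\Psi_{7,7}$. In the same way, each partition in Theorem~\ref{T:main}(iii) is entirely absent from the coordinate ring of the Chow variety.

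\begin{rem}
Theorem~\ref{T:main} does not contradict Foulkes' conjecture, which is trivial for $a=b$. It shows that for a positive proportion of all $a$, that conjecture cannot be obtained by propagating injectivity from the diagonal. We do not know whether $\Psi_{a,a}$ is singular for every $a\geq5$; the first value left undecided is $a=10$. Nor do we know whether $\Psi_{a,b}$ can fail to be injective for $b>a$.
\end{rem}

\end{document}
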